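\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf The closed Poisson submanifolds\\ of non standard complex Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all closed connected Poisson submanifolds of the non standard Poisson Grassmannians $Gr_k^n\C$, with no homogeneity or torus invariance assumed. They arise from smooth Schubert varieties by imposing reality conditions, and an exceptional family appears exactly when $n=2k\ge4$. This completes the list of Poisson embeddings begun in \cite{CS}.
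\end{abstract}

\section{Introduction}

In \cite{CS} Ciccoli and Sheu realized the non standard covariant Poisson structures on $Gr_k^n\C$, which belong to the pencil of \cite{KRR}, as quotients of the standard $SU(n)$. Extending the projective case \cite{Sh}, their main theorem identifies $n-1$ Poisson submanifolds $X_{l,k}$, the images of the subgroups $S(U(l)\times U(n-l))$. Among them are Stiefel manifolds and quotients of products of two Stiefel manifolds.

In this paper we determine every closed connected Poisson submanifold, for all $k\le n/2$ and all values $0<c<1$ of the parameter (Theorem \ref{main}). Each proper one lies in some $X_{l,k}$. Those invariant under the maximal torus are preimages of smooth Schubert varieties under explicit fibrations. The others are obtained by restricting certain Casimir functions to an arbitrary submanifold of a torus, and by requiring the equations of transverse Schubert divisors to take values in real lines. When $n=2k\ge4$ there is one more operation, due to the isomorphism $SU(1,1)\simeq SL_2(\R)$. The result contains the same classification for the standard Poisson group $U(k)$ and for standard Stiefel manifolds.

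The symplectic leaves themselves are known. Foth and Lu \cite{FL} described them for compact symmetric spaces through orbits of a real form on the flag manifold (see also \cite{CP}), and De Commer and Moore \cite{DM} through normal forms of Hermitian matrices. Our question is which unions of leaves are closed submanifolds. For the holomorphic standard structure on flag varieties, the irreducible torus invariant unions of leaves are Richardson varieties, and some smooth ones are studied in \cite{GY}. Here the structure is real and torus invariance is not assumed.

In Section 2 we recall the description of the leaves and attach a complex manifold to each $X_{l,k}$. In Section 3 we study a Poisson submanifold near its zero dimensional leaves by means of a contracting action, in the spirit of \cite{BB}, and show that it lies in some $X_{l,k}$. In the last section we construct two families of Poisson submanifolds and prove that there are no others.

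\section{Poisson Grassmannians}

\subsection{Hermitian forms and symplectic leaves}

Submanifolds will be nonempty, $C^\infty$, embedded and closed. Thus a Poisson submanifold is a submanifold which is a union of symplectic leaves. Dimensions are real unless otherwise indicated.

Fix $1\le k\le n/2$ and $0<c<1$, and put $\hat p=n+1-p$. Let $\cH=\cH_{n,k}$ be the manifold of invertible Hermitian $n\times n$ matrices with $k$ negative eigenvalues. We identify the Grassmannian with
\[
Gr_c=\{cI-P:\ P\text{ an orthogonal projection of rank }k\}\subset\cH .
\]
Its points satisfy $X^2=(2c-1)X+c(1-c)I$. Let $X_0$ correspond to the span of the vectors $\sqrt c\,e_p+\sqrt{1-c}\,e_{\hat p}$, $p\le k$. The non standard structure $\tau_c$ of \cite{CS} is the image under $g\mapsto gX_0g^{-1}$ of the standard tensor $L_g\Lambda-R_g\Lambda$ on $SU(n)$ or $U(n)$, where $\Lambda=\sum_{i<j}\imath(e_{ij}+e_{ji})\wedge(e_{ij}-e_{ji})$.

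Let $B=B_n$ be the group of invertible upper triangular matrices, $B^+$ the subgroup with positive diagonal, and $T$ the diagonal unitary group. They act on $\cH$ by $X\mapsto b^*Xb$. The words \emph{orbit} and \emph{invariant} refer to $B^+$ unless another group is named.

By Gaussian elimination each orbit contains a monomial matrix with entries of modulus one. The underlying involution $w$ is determined by the ranks of the upper left submatrices. Its $2$--cycles will be called \emph{arcs}; there are $h\le k$ of them. The $B$--orbit has codimension $\ell(w)$, the number of inversions, because its tangent space complexifies to that of $B^{t}wB$. The stabilizer in $T$ of the monomial matrix has codimension $h$. Hence
\begin{equation}\label{codim}
\codim(\text{orbit})\le\ell(w)+h .
\end{equation}

For $0\le r\le k$ let $A_r$ be the group of positive matrices
\[
\diag(a_1,\dots,a_r,1,\dots,1,a_r^{-1},\dots,a_1^{-1}).
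\]
Call the indices $r+1,\dots,n-r$ \emph{inner}. The entry $(i,j)$ has weight $\epsilon_i+\epsilon_j$, where $\epsilon_{\hat p}=-\epsilon_p$ and $\epsilon_i=0$ for inner $i$. The sum $V_r$ of the positive weight spaces consists of the Hermitian matrices supported on the entries $(q,p)$ with $p\le r$, $p\le q<\hat p$, and their transposes. A one parameter subgroup of $A_r$ contracts $V_r$ to $0$.

A \emph{base point of level $r$} is a matrix $y=(z_1,\dots,z_r;X')$ with $y_{\hat pp}=\overline{y_{p\hat p}}=z_p$ of modulus one, inner block $X'\in\cH_{n-2r,k-r}$, and no other entries. It is fixed by $A_r$. The base points of level $k$ with $X'=I$ form a torus $\T^k$. Put
\[
V=V_k,\qquad \cS=\T^k+V\subset\cH .
\]
The tangent space to the orbit of $z\in\T^k$ is spanned by the negative weight spaces, the inner block and the radial variations of the $z_p$. It is a complement to $T_z\cS$. By contraction, $\cS$ is everywhere transverse to the orbits. Note that $\dim\cS=2k(n-k)$ and that the orbit of $X_0$ meets $\T^k$.

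The next statement is essentially known \cite{FL,DM}; we prove it in our conventions.

\begin{proposition}\label{leaves}
The manifold $Gr_c$ is transverse to the orbits and meets each of them in exactly one symplectic leaf. Hence $\cM\mapsto\cM\cap Gr_c$ is a codimension preserving bijection from connected invariant submanifolds of $\cH$ to connected Poisson submanifolds of $Gr_c$. The closure of every orbit meets $\T^k$.
\end{proposition}

\begin{proof}
For $\eta\in\mathfrak u(n)$ let $\mathcal J\eta=\imath(\eta_+-\eta_-)$, where $\eta_\pm$ are the strictly upper and lower triangular parts. Then $\zeta=\mathcal J\eta+\imath\eta$ runs over the Lie algebra of $B^+$, and
\begin{equation}\label{dress}
\zeta^*X+X\zeta=[X,\mathcal J\eta]+\imath(X\eta+\eta X).
\end{equation}
For $X\in Gr_c$ the first term is tangent to $Gr_c$. Decompose the second along the two eigenspaces of $X$. Since the eigenvalues are nonzero we obtain transversality, and (\ref{dress}) is tangent to $Gr_c$ exactly when $\eta=[X,H]$ with $H$ Hermitian.

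View $H$ as a covector by the trace form. The projection of $R_g\Lambda$ sends it to a constant multiple of $[X,\mathcal J\eta]$. So $\tau_c^\sharp$ differs from a nonzero multiple of $H\mapsto\zeta^*X+X\zeta$ by a $U(n)$--invariant tensor. Both vanish at $X_0$, the second because the orbit of $X_0$ has codimension $\dim Gr_c$. Hence they agree, and the leaves are the components of the intersections with orbits.

These intersections are nonempty since $GL_n=U(n)B^+$. Suppose $X=u^*X_0u$ and $b^*Xb=u'^*X_0u'$ with $u,u'$ unitary. Join $1$ to $u'b^{-1}u^{-1}$ by a path $g_t$ in the connected isometry group $U(X_0)$, and write $g_tu=u_tb_t^{-1}$. The path $u_t^*X_0u_t=b_t^*Xb_t$ shows that the intersection is connected. The bijection follows because $B^+\times Gr_c\to\cH$ is a surjective submersion.

Finally, $B$--orbits in $\cH$ correspond to $U(X_0)$--orbits in the flag manifold. These are finite in number and exactly one is closed \cite{Wo}. The $B$--orbit of $\T^k$ is closed, being defined by $X_{qp}=0$ for $p\le k$, $q<\hat p$. As $B=TB^+$ with $T$ compact, the last assertion follows.
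\end{proof}

In particular every orbit meets $\cS$. Smoothness of a closed invariant set, and transversality of two such sets, need only be checked along $\T^k$. A closed invariant set is connected if its intersection with $\T^k$ is.

Let $\mathbb J$ be the antidiagonal permutation matrix. The \emph{mirror} map $X\mapsto c(1-c)\mathbb JX^{-1}\mathbb J$ permutes the orbits. It sends $Gr_c$ to $Gr_{1-c}$ by $P\mapsto\mathbb JP\mathbb J$, a symmetry already used in \cite{CS}.

\subsection{Images of Poisson--Lie subgroups}

Write $X_{[l]}$ for the upper left $l\times l$ block of $X$, and set
\[
\cX_l=\{X\in\cH:\ \dim\ker X_{[l]}=\min(l,k,n-l)\},\qquad 0\le l\le n .
\]
This dimension is the largest possible, so $\cX_l$ is closed and invariant. Its mirror is $\cX_{n-l}$. Assume $l\le n-k$, and put $r=\min(l,k)$ and $N=n-l$. We regard $\C^N$ as the span of $e_n,e_{n-1},\dots,e_{l+1}$, in this order.

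If $X\in\cX_l\cap Gr_c$, then $X/\sqrt{c(1-c)}$ maps $\ker X_{[l]}$ isometrically into $\C^N$. After normalizing this isometry by $U(l)\times U(N)$, what remains of $X$ is a point of $Gr_{k-r}^{n-2r}\C$. Thus $\cX_l\cap Gr_c$ is the $U(l)\times U(N)$--orbit of $X_0$, which is the submanifold $X_{l,k}$ of \cite{CS}. Consequently $\cX_l$ is a submanifold of codimension $r^2$, homogeneous under the block upper triangular group.

Let $\cQ$ be the complex manifold of pairs $(S,S')$ of injective matrices of sizes $l\times r$ and $N\times r$, modulo simultaneous right multiplication by $GL_r$. Define
\[
\Psi:\cX_l\to\cQ,\qquad \Psi(X)=(S,XS),
\]
where the columns of $S$ are a basis of $\ker X_{[l]}$. If $b$ has diagonal blocks $b_1,b_2$, then $\Psi(b^*Xb)=(b_1^{-1}S,b_2^*S')$. Thus $B$ acts on $\cQ$ through $B_l\times B_N$, and $B^+$ through $B_l^+\times B_N^+$.

\begin{lemma}\label{fibres}
The map $\Psi$ is a surjective submersion with connected fibres, and it sends closed invariant sets to closed sets. Every fibre contains matrices with exactly $r$ arcs, and the orbit of such a matrix contains a neighbourhood of it in the fibre. If $r=k$, each fibre lies in one orbit.
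\end{lemma}

\begin{proof}
The map is equivariant between homogeneous spaces, hence a surjective submersion. Take $X\in\cX_l$ monomial. It has $r$ arcs $(p,w(p))$ with $p\le l<w(p)$; let $I_0$ be the set of remaining indices. The fibre consists of the matrices with the same columns $p$. It is the product of a vector space and of $\cH_{n-2r,k-r}$, in which the block on $I_0$ varies. A diagonal block gives exactly $r$ arcs.

Suppose the block is diagonal. Its entries can be varied freely by triangular changes of basis within $I_0$. Any other free entry $(w(p),j)$ can be varied by adding a multiple of $e_p$ to $e_j$ if $j>p$, and of $e_j$ to $e_{w(p)}$ if $j<p$. So the stabilizer of $\Psi(X)$ in $B^+$ has an open orbit through $X$ in the fibre. For $r=k$ every point of $\cX_l$ has $k$ arcs, and all assertions follow.

For $r<k$ it remains to check closedness. Here $\Psi$ restricts to the $U(N)$--equivariant map of $X_{r,k}$ onto the Stiefel manifold $X_{r,r}$, and $\cQ\simeq X_{r,r}\times B_r^+$ by Gram--Schmidt. This map is proper, and it is Poisson since both structures are projected from $U(N)$. It therefore sends compact unions of leaves to compact unions of leaves. By the case $k=r$, the leaves of $X_{r,r}$ are its intersections with the $B_l^+\times B_N^+$--orbits.
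\end{proof}

Let $y$ be a base point of level $r$, with $X'=I$ if $r=k$. Then $\cX_l\cap(y+V_r)$ is parametrized by the complex vector space $\cU$ of the entries $(q,p)$ with $p\le r<q<\hat p$; the block $X_{[r]}$ is determined by the vanishing of a Schur complement. We call these entries \emph{coordinates}. In terms of them
\begin{equation}\label{chart}
\Psi(X)=(S,S'),\qquad S=\begin{pmatrix}I\\ u\end{pmatrix},\qquad S'=\begin{pmatrix}g\\ u'\end{pmatrix}.
\end{equation}
Here $g$ is lower triangular with diagonal $z_1,\dots,z_r$, and the coordinates are the entries of $-u$, of $u'$, and of $g$ below the diagonal. Rows of $u$ and $u'$ keep their numbers in $S$ and $S'$.

\section{Invariant submanifolds}

In this section $\cM$ is a connected invariant submanifold of $\cH$.

\subsection{Structure near zero dimensional leaves}

\begin{lemma}\label{graph}
Let $y\in\cM$ be a base point of level $r$. Then $E_y=T_y\cM\cap V_r$ is graded by weights, and $M_y=\{x\in V_r:y+x\in\cM\}$ is the graph of an $A_r$--equivariant polynomial map on $E_y$ with no terms of degree less than two. These data vary smoothly with $y$. The components of $\cM\cap\T^k$ are finitely many submanifolds.
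\end{lemma}

\begin{proof}
Near $y$, write $\cM$ as the graph of a smooth map from $T_y\cM$ to its orthogonal complement. This map is locally equivariant. Apply Taylor's formula to its restriction to $E_y$, along a contracting one parameter subgroup. The components of nonpositive weight vanish and the others are weighted homogeneous polynomials. Every point of $M_y$ is contracted into the neighbourhood considered, so the description is global. The coefficients are Taylor coefficients of $\cM$, so they vary smoothly.

Likewise the compact set $\cM\cap\T^k$, being the fixed set of $A_k$ in the manifold $\cM\cap\cS$, is locally a graph over the zero weight part of the tangent space.
\end{proof}

The same proof applies to any submanifold of a vector space stable under a diagonal torus containing a contraction.

The simple weights of $V$ are $\beta_p=\epsilon_p-\epsilon_{p+1}$ for $p<k$, and $\beta_k=\epsilon_k$ (or $2\epsilon_k$ if $n=2k$). We say that a weight \emph{occurs} if its component in $E_z$ is nonzero.

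\begin{lemma}\label{ideal}
Let $z\in\cM\cap\T^k$.
\begin{enumerate}
\item[(a)] If $\beta_p$ does not occur, then no weight involving $\beta_p$ occurs.
\item[(b)] If $2\epsilon_p$ occurs, $E_z$ contains all elements of $V$ supported on indices $\ge p$.
\item[(c)] Let $p<s\le k$, and let $x\in E_z$ be a nonzero weight vector supported on entries $(q,p)$ with $s<q<\hat s$ and their transposes. Then $E_z$ contains the whole complex line of the entry $(\hat s,p)$, and all complex multiples of $x$ shifted from column $p$ to column $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The strictly upper triangular $\nu$ with $\nu^*z+z\nu=0$ form the nilradical $\mathfrak n_z$ of a minimal parabolic subalgebra of $\mathfrak u(n-k,k)$. It acts by $x\mapsto\nu^*x+x\nu$ on $V$, viewed as the quotient by the nonpositive weights, and preserves $E_z$. The pairing $\operatorname{Im}\operatorname{tr}(z^{-1}x\nu)$ identifies $V$ with $\mathfrak n_z^*$, so the annihilator of $E_z$ is a graded ideal. As $\mathfrak n_z$ is generated by its simple root spaces, (a) follows.

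Let $w$ be the involution of $z$. For $i<j$ not both inner and $j\ne\hat i$, and any $t\in\C$, the algebra $\mathfrak n_z$ contains an element $\nu_{ij}=te_{ij}+t'e_{w(j)w(i)}$. For (b), apply $\nu_{pq}$ to $e_{pp}$, once to get the entry $(q,p)$ and twice to get $e_{qq}$ when $q\le k$. For (c), apply $\nu_{q\hat s}$ and $\nu_{ps}$ to $x$.
\end{proof}

On $\T^k$ use the coordinates $\chi_p=z_1\cdots z_p$, and let $C_p$ be the circle subgroup which changes $\chi_p$ only.

\begin{lemma}\label{move}
If $X\in z+V$ has a nonzero component of weight $\beta_p$, its orbit meets $z'+V$ for every $z'\in zC_p$.
\end{lemma}

\begin{proof}
Let $L\subset GL_n$ be the centralizer of $\ker\beta_p\subset A_k$, and let $X^L$ be the part of $X$ with weights in $\mathbb Z\beta_p$. The sum of the other positive weight spaces is $L$--stable. It therefore suffices to move $X^L$ by $B^+\cap L$.

This group takes $X^L$ to a monomial matrix. For $p<k$ that matrix has the arc $(p,n-p)$. For $p=k$ its block on $k,\dots,\hat k$ has at most one arc, which is not $(k,\hat k)$, so $k$ or $\hat k$ is a fixed point. Consider the circle in $T$ acting by a common scalar on that arc or fixed point. It fixes the monomial matrix and normalizes $B^+\cap L$, so it preserves the $B^+\cap L$--orbit of $X^L$. It also preserves $V$ and moves $z$ along $C_p$.
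\end{proof}

Call $p\le k$ a \emph{cut} of $\cM$ if $X_{ij}=0$ on $\cM$ for all $j\le p$ and $i\le n-p$. Where these entries vanish, the phase of $\det(X_{\hat ij})_{i,j\le p}$ is an invariant function extending $\chi_p$. Let $\chi$ be the torus valued map whose components are the $\chi_p$ for all cuts $p$.

\begin{proposition}\label{cuts}
We have $\cM\cap\T^k=\{z:\chi(z)\in Z\}$ for a connected submanifold $Z$ of the target of $\chi$. The weight $\beta_p$ occurs if and only if $p$ is not a cut.
\end{proposition}

\begin{proof}
Let $Z_0$ be a component of $\cM\cap\T^k$. The set $\Pi$ of those $p$ for which $\beta_p$ does not occur is constant along $Z_0$. By Lemma \ref{move} and contraction, $Z_0$ is stable under $C_p$ for $p\notin\Pi$. If $p\in\Pi$, the entries in the definition of a cut have weights involving $\beta_p$. They vanish on $M_z$, $z\in Z_0$, by Lemmas \ref{graph} and \ref{ideal}(a).

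The union of the orbits through $\cM\cap(Z_0+V)$ is open in $\cM$. Since every orbit meets $\cS$, it is also the closed subset of $\cM$ on which these entries vanish and $(\chi_p)_{p\in\Pi}$ takes one of its values on $Z_0$. So it is all of $\cM$, and both statements follow.
\end{proof}

By Lemma \ref{ideal}(b) there is an integer $r$, the \emph{level} of $\cM$, such that $2\epsilon_p$ occurs exactly for $p>r$. From now on base points have this level. By Lemmas \ref{graph}, \ref{ideal}(b) and \ref{move}, the inner block of a point of $\cM\cap\T^k$ can be replaced by any point of the slice of $\cH_{n-2r,k-r}$, hence by any $X'$. Thus the base points in $\cM$ form a connected manifold on which $X'$ is unrestricted. The weight components of $E_y$ are vector bundles over it.

\subsection{The case of a single column}

Fix $p\le r$ and phases $z_1,\dots,z_r$ of a base point in $\cM$. Let $E_p=E_p(X')\subset\C^{n-2r}$ be the component of $E_y$ of weight $\epsilon_p$; it is a real subspace. The points of $M_y$ having only the weights $\epsilon_p$ and $2\epsilon_p$ give principal submatrices
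\begin{equation}\label{col}
\begin{pmatrix}x&v^*&\bar z_p\\ v&X'&0\\ z_p&0&0\end{pmatrix},\qquad v\in E_p(X'),
\end{equation}
in which $x$ is a quadratic form in $v$ depending smoothly on $y$. Number their rows $1,\dots,m$, where $m=n-2r+2$, so that $v=(v_2,\dots,v_{m-1})$. Let $J$ be the set of $j$ such that the leading principal minor $\Delta_j$ vanishes on (\ref{col}) for all $X'$ and $v$.

\begin{lemma}\label{column}
If $E_p\ne0$, then $J$ is independent of the phases and one of the following holds.
\begin{enumerate}
\item[(i)] $J=\{a,\dots,a'-1\}$ is nonempty and $\codim E_p$ is $2|J|-2$ or $2|J|-1$. If $r<k$, then $a=1$ or $a'=m$. If $a=1$, then $v_i=0$ on $E_p$ for $i<a'$.
\item[(ii)] $n=2k$, $r=k-1$, $J=\{1,3\}$, and every $E_p(X')$ is a totally real plane in $\C^2$ on which $v^*X'^{-1}v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cM'\subset\cH_{m,k-r+1}$ consist of the matrices which lie in $\cM$ when completed by the entries $z_j$, $j\ne p$. It is closed and invariant. It meets the fibres of the slice in polynomial graphs made of matrices (\ref{col}). The proof of Lemma \ref{ideal}(a) applies to their tangent spaces, so all simple weights occur. By Lemma \ref{move} there is such a graph over every point of the torus, and the generic ranks of the upper left submatrices are the same on all of them. These are then the maximal ranks on $\cM'$. Let $w$ be their involution.

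Since $\cM'$ contains a monomial matrix whose only arc is $(1,m)$, the leading principal blocks generically have corank at most one. So the arcs of $w$ are $(a_i,a_i')$ with $a_1<a_1'<\dots<a_h<a_h'$, and $J=\bigcup_i[a_i,a_i')$. In the slice $\cM'$ has codimension $1+\codim E_p$, and it contains the transverse intersection with an orbit of type $w$. By (\ref{codim}), $h\ge1$ and
\begin{equation}\label{bound}
\codim E_p\le\ell(w)+h-1=2|J|-1 .
\end{equation}

For $X'=\diag(\eta_2,\dots,\eta_{m-1})$ and $j<m$ we have
\begin{equation}\label{minor}
\Delta_j=\eta_2\cdots\eta_j\Big(x-\sum_{2\le i\le j}|v_i|^2/\eta_i\Big).
\end{equation}
Hence $v_j=0$ for $a_i<j<a_i'$, which accounts for codimension $2|J|-2h$. Moreover $\sum_{a_i'\le j\le a_{i+1}}|v_j|^2/\eta_j=0$ for each $i<h$. These equations involve disjoint sets of further variables. Each costs a real subspace codimension at least $2$, and at least $4$ if two of its $\eta_j$ are positive. So if $h\ge2$ and $X'$ has two positive eigenvalues, we get $\codim E_p\ge2|J|$, against (\ref{bound}).

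Thus $h\ge2$ forces $n-k-r=k-r=1$ and $w=(12)(34)$. In this case $E_p(X')$ is a nonzero null subspace for a real quadratic form of signature $(2,2)$. The null planes form two disjoint circles, one of complex lines and one of totally real planes. If (ii) failed, $\C E_p(X')$ would be a null complex line depending continuously on $X'$. On the sphere $X'^2=I$ such a choice is a unit tangent vector field, which does not exist.

Let $h=1$, with arc $(a,a')$. The bounds on the codimension are proved, and the last assertion of (i) follows from the ranks. Suppose $r<k$ and $1<a<a'<m$. Let $X'$ have the block $\left(\begin{smallmatrix}\eta_a&1\\1&0\end{smallmatrix}\right)$ on $a,a'$ and be diagonal elsewhere. Formula (\ref{minor}) still holds for $j<a'$. Letting $\eta_a\to0$ gives $v_a=\dots=v_{a'-1}=0$ on $E_p$, against (\ref{bound}).

In all cases $|J|=1+\lfloor\frac12\codim E_p\rfloor$ is constant. The condition $j\in J$ is closed in the phases, so $J$ is constant.
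\end{proof}

\begin{proposition}\label{inside}
We have $\cM\subset\cX_l$ for some $l$ with $\min(l,k,n-l)=r$.
\end{proposition}

\begin{proof}
We may assume $r\ge1$. Apply Lemma \ref{column} with $p=r$ and pick $j\in J$, with $j\in\{1,m-1\}$ if $r<k$. If $E_r=0$ take $j=1$. Put $l=r+j-1$. For $X\in y+M_y$ the inner part of $X_{[l]}$ is empty, equal to $X'$, or positive definite. Let $\Sigma$ be its $r\times r$ Schur complement in $X_{[l]}$. Contracting the first $r-1$ columns does not change $\Sigma_{rr}$, so $\Sigma_{rr}=0$ by the choice of $j$.

Now change the first $r$ basis vectors by a unipotent upper triangular $\nu$ near $I$. By Gauss decomposition, an element of $B^+$ acting on the last $r$ basis vectors brings the result back into some $y'+V_r$. The new Schur complement is $\nu^*\Sigma\nu$. Hence $(\nu^*\Sigma\nu)_{rr}=0$ for all such $\nu$, and $\Sigma=0$. Thus $X\in\cX_l$, and every orbit in $\cM$ contains such an $X$.
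\end{proof}

\section{Poisson embeddings}

\subsection{Two families}

Choose integers $d,l$ with
\begin{equation}\label{dl}
0\le d=l\le k\qquad\text{or}\qquad 0\le d<k<l<n-k ,
\end{equation}
and put $r=\min(l,k)$, $N=n-l$. Let $\cF$ be the manifold of flags in $\C^N$ with dimensions $1,\dots,d,r$, and let $o$ be the standard flag. Let $\tilde\cF\to\cF$ be the principal $B_d$--bundle of tuples $(v_1,\dots,v_d;W)$, where $W$ is an $r$--plane and the $v_i\in W$ are independent.

For $l\ge k$ the block $X_{[l]}$ is positive semidefinite on $\cX_l$. So in both cases $\cX_d\cap\cX_l$ is the part of $\cX_l$ where $e_1,\dots,e_d\in\ker X_{[l]}$. By Lemma \ref{fibres} it is a submanifold of codimension $r^2+2d(l-r)$, and
\[
\Phi:\cX_d\cap\cX_l\to\tilde\cF,\qquad \Phi(X)=(Xe_1,\dots,Xe_d;\,X\ker X_{[l]})
\]
is a surjective submersion.

Let $\Omega\subset\cF$ be a smooth Schubert variety, that is, a smooth $B_N$--orbit closure, and let $\tilde\Omega$ be its preimage in $\tilde\cF$. The cuts of $Y=\Phi^{-1}(\tilde\Omega)$ are the $p\le d$ such that $\langle v_1,\dots,v_p\rangle$ is constant on $\Omega$. If there are $\kappa$ of them we have the invariant map $\chi:Y\to\T^\kappa$.

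A \emph{semi-invariant} is a regular function on $\tilde\Omega$, or a regular section of the bundle $\cK$ with fibre $\C^N/W$, which is an eigenvector of $B_N\times B_d$. We pull semi-invariants back to $Y$ without change of notation.

\medskip
\noindent\textbf{Family I.} Take semi-invariant functions $f_1,\dots,f_s$, $s\ge0$, which vanish over $o$ and have independent differentials there. Take a connected submanifold $Z\subset\T^\kappa$, and smooth maps $L_j$ from $Z$ to the circle of real lines in $\C$. Set
\begin{equation}\label{famI}
\cM=\{X\in Y:\ \chi(X)\in Z,\ \ f_j(X)\in L_j(\chi(X))\text{ for }j=1,\dots,s\}.
\end{equation}

\medskip
\noindent\textbf{Family II.} Let $n=2k$ and $d=l=k-1\ge1$. The form $X^{-1}$ induces on the plane $\cK=\C^N/W$ a Hermitian form of signature $(1,1)$. Choose a basis $\omega_1,\omega_2$ in which it is $|\xi_1|^2-|\xi_2|^2$ and $\det(v_1,\dots,v_{k-1},\omega_1,\omega_2)>0$. This basis is unique up to $SU(1,1)$, so the planes
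\[
R_X(\psi)=\{\xi_1=\psi\bar\xi_2\},\qquad\psi\in\T,
\]
are well defined. They are all the totally real null planes, and any two meet only in $0$. Take data as in Family I, a smooth map $\psi:Z\to\T$, and a semi-invariant section $\gamma$ of $\cK$ such that $(f_1,\dots,f_s,\gamma)$ vanishes and is a submersion over $o$. Add to (\ref{famI}) the condition
\begin{equation}\label{famII}
\gamma(X)\in R_X\big(\psi(\chi(X))\big).
\end{equation}

\begin{proposition}\label{families}
Both families consist of connected invariant submanifolds. Their codimension is
\[
r^2+2d(l-r)+2\codim_\C\Omega+\codim Z+s
\]
in Family I, and two more in Family II.
\end{proposition}

\begin{proof}
The group $B^+$ preserves $\chi$, carries the planes $R_X(\psi)$ along with $X$, and multiplies semi-invariants by positive numbers. So the sets are closed and invariant. The torus $\T^k$ lies over $o$, and there $(\chi,f_1,\dots,f_s,\gamma)$ is a submersion on $Y$. This gives smoothness and the codimension. The intersection with $\T^k$ is $\chi^{-1}(Z)$, which is connected.
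\end{proof}

\noindent\textbf{Examples:}
\begin{enumerate}
\item Taking $\Omega=\cF$, $Z=\T^\kappa$, $s=0$ and $d\in\{0,l\}$ gives the manifolds $X_{l,k}$.
\item For $k=1$ the Schubert varieties are projective spaces. The case $d=l=1$ gives the spheres $\mathbb S^{2j+1}\subset\mathbb S^{2n-3}$. Imposing one real condition gives their equators $\mathbb S^{2j}$.
\item In $Gr_2^4\C$ take $\Omega=\mathbb P^2$ and $\gamma=e_4\bmod W$. Family II gives the five dimensional Poisson submanifolds
\[
P_{11}=c,\quad P_{44}=1-c,\quad P_{34}=\theta P_{12},\quad P_{24}=-\theta P_{13}\qquad(\theta\in\T).
\]
They are translates of one another under $T$. Their union is singular, being transversally the cone $|\xi_1|=|\xi_2|$.
\end{enumerate}

\subsection{The Schubert variety of a submanifold}

Let $\cM$ be a connected invariant submanifold of level $r\ge1$. By Proposition \ref{inside} we may assume, after passing to the mirror, that $\cM\subset\cX_l$ with $l\le n-k$ and $r=\min(l,k)$. If $r=k$ we use only base points with $X'=I$. We regard $E_y$ and $M_y$ as subsets of $\cU$.

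\begin{lemma}\label{span}
The complex span $\cU_0$ of $E_y$ is a coordinate subspace independent of $y$. If $r=k$, then $M_y$ is stable under a real torus acting on the coordinates with the distinct weights $\epsilon_p-\epsilon_j$, where $p\le k$, $p<j\le n-k$, and $\epsilon_1,\dots,\epsilon_{n-k}$ are now independent.
\end{lemma}

\begin{proof}
For $r<k$, the entries of $g$ are weight spaces of $A_r$, and the columns of $u'$ are covered by Lemma \ref{column} with $1\in J$. For $r=k$, use the pairs of positive diagonal matrices in $B_l\times B_N$ with the same first $k$ entries. They preserve the form (\ref{chart}), and they preserve $M_y$ by Lemma \ref{fibres}. So $E_y$ is the sum of its intersections with the coordinate lines, and these have constant dimensions.
\end{proof}

For $(S,S')\in\cQ$ put
\[
d_{ij}=\dim\{\xi\in\C^r:\ S\xi\in\C^i,\ S'\xi\in\C^j\}\le\min(i,j,r).
\]
Gluing $\C^l$ and $\C^N$ along $\C^r$ gives two partial flags spanning $\C^{n-r}$, with intersection dimensions $d_{ij}$. The $B_l\times B_N$--orbits in $\cQ$ correspond, preserving closures, to the relative positions of such flags. So they are finite in number, and their closures are defined by lower bounds on the $d_{ij}$ \cite[\S10.5]{Fu}.

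As in \cite{GR}, call the equality $d_{ij}=\min(i,j,r)$ an \emph{inclusion}. In terms of (\ref{chart}) there are three types.
\begin{itemize}
\item[($\alpha$)] $i\le j,r$: the first $i$ columns of $u$ vanish, and those of $S'$ vanish below row $j$.
\item[($\beta$)] $j\le i,r$: the first $j$ columns of $u'g^{-1}$ vanish, and those of $Sg^{-1}$ vanish below row $i$.
\item[($\gamma$)] $r\le i,j$: $S$ vanishes below row $i$, and $S'$ below row $j$.
\end{itemize}
Each of these equations expresses one coordinate, which we call \emph{leading}, as a sum of products of at least two distinct coordinates of smaller weight.

The use of coordinate lines in the next proof follows the description of tangent spaces to Schubert varieties in \cite{LSe}.

\begin{proposition}\label{envelope}
The set $\cY=\Psi(T\cM)$ is the closure of one $B_l\times B_N$--orbit and is defined by inclusions. For each base point $y\in\cM$, its trace $\Gamma_y$ on $\cU$ is the graph of a holomorphic polynomial map on $\cU_0$. Each coordinate outside $\cU_0$ leads an equation of an inclusion valid on $\cY$.
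\end{proposition}

\begin{proof}
By Lemma \ref{fibres}, $\cY$ is a finite union of distinct orbit closures $\cY_\nu$.

A coordinate line contained in $\cY$ lies in $\cU_0$. Indeed a nonzero point of it lifts, up to $T$, to a point of $\cM$, which we can take in the form $y'+x$ with $x$ on that line. For $r=k$ this is Lemma \ref{fibres}. For $r<k$ one clears the unwanted entries of the last $r$ rows by adding multiples of $e_1,\dots,e_r$ to the later basis vectors. The ray through $x$ then lies in $M_{y'}$, so $x\in E_{y'}$.

Along a coordinate line $d_{ij}\ge\min(i,j,r)-1$, since only one entry changes. Hence a line outside $\cU_0$ violates an inclusion valid on $\cY_\nu$, and its coordinate leads one of the equations. Let $\cY'_\nu\supset\cY_\nu$ be defined by all inclusions valid on $\cY_\nu$. By induction on weights, its trace on $\cU$ lies in the graph $\Gamma$ of a polynomial map on $\cU_0$.

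The set $M_y$ is irreducible, so it lies in some $\cY_\nu$. It is Zariski dense in the corresponding $\Gamma$. In fact the lowest homogeneous part of a holomorphic polynomial on $\Gamma\simeq\cU_0$ vanishing on $M_y$ vanishes on $E_y$, hence on $\cU_0$. So both $\cY_\nu$ and $\cY_\nu'$ have as trace the Zariski closure of $M_y$.

Every $B_l\times B_N$--orbit meets the set (\ref{chart}). Therefore $\cY_\nu=\cY'_\nu$, and $\nu$ is uniquely determined by $y$. The condition $M_y\subset\cY_\nu$ is closed in $y$, so $\nu$ is constant and $\cY=\cY_\nu$.
\end{proof}

If $r<k$, put $d=l=r$. If $r=k$, let $d\le k$ be maximal with $\cM\subset\cX_d$, and define $d'$ in the same way for the mirror of $\cM$. Passing to the mirror if necessary, assume $d'\le d$. Then take $l\ge k$ minimal with $\cM\subset\cX_l$. In all cases (\ref{dl}) holds.

\begin{proposition}\label{schubert}
With these choices $\Psi^{-1}(\cY)=\Phi^{-1}(\tilde\Omega)$ for a smooth Schubert variety $\Omega\subset\cF$. If $d<r$, then $\cU_0$ contains the coordinates $u_{\mu p}$ and $u'_{k+1,p}$ for all $\mu$ and all $p>d$, and every coordinate line of $\cU_0$ in a column $p>d$ lies in $E_y$.
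\end{proposition}

\begin{proof}
For $d=r$ we have $\cQ=\tilde\cF$. Let $d<r=k$. A valid inclusion of type ($\alpha$) has $i\le d$, one of type ($\beta$) has $j\le d'\le d$, and one of type ($\gamma$) has $i=l$ and $j>k$. So the listed coordinates never lead, and they lie in $\cU_0$.

Suppose an inclusion of type ($\beta$) holds with $d<i<l$. The last row of $Sg^{-1}$ gives
\[
\sum_{p>d}u_{lp}\,(g^{-1})_{pq}=0\qquad(q\le j).
\]
On $\Gamma_y$ these $u_{lp}$ are free, and by weights $g$ does not depend on them. So $(g^{-1})_{pq}=0$ for $p>d$ and $q\le j$, which gives the stronger inclusion $d_{dj}=j$. Thus $\cY$ is defined by $e_1,\dots,e_d\in\operatorname{im}S$ and by inclusions with $i\le d$ or $i=l$. The latter are conditions on the flag in $\cF$, and they define $\Omega$.

In both cases the part of $\cU$ where the first $d$ columns of $u$ vanish submerses onto the standard affine chart of $\cF$ at $o$. The preimage of $\Omega$ is the smooth set $\Gamma_y$. So $\Omega$ is smooth at $o$, hence everywhere.

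For the last assertion let $p>d$, and pick coordinates of $\cU_0$ in column $p$ of $u$ and of $u'$. By Lemmas \ref{graph} and \ref{span}, $M_y$ has a point at which exactly these two coordinates are nonzero. Perform the following \emph{scaling move}. Add to row $p$ of $S$ and of $S'$ multiples of the rows containing these coordinates, so that both entries $(p,p)$ are multiplied by $t\in\C^*$. Then multiply on the right by the inverse of the top block of $S$. The result lies in $M_y$, and both coordinates have been divided by $t$. So both lines lie in $E_y$. Lemma \ref{ideal}(c) now gives column $p$ of $g$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $1\le k\le n/2$ and $0<c<1$. The closed connected Poisson submanifolds of $(Gr_k^n\C,\tau_c)$ are exactly the sets $\cM\cap Gr_c$, where $\cM$ or its mirror belongs to Family I or, if $n=2k\ge4$, to Family II. Their codimensions are given by Proposition \ref{families}.
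\end{theorem}

\begin{proof}
By Propositions \ref{leaves} and \ref{families} we need only show that every connected invariant submanifold $\cM$ is listed. If its level $r$ is $0$, then $\cM=\cH$, which is the case $d=l=0$. Otherwise choose $d,l,\Omega$ as in Proposition \ref{schubert}, and let $Y=\Phi^{-1}(\tilde\Omega)$. A cut is an inclusion, so $Y$ and $\cM$ have the same cuts. Let $Z$ be as in Proposition \ref{cuts}. Let $T_r\subset T$ be given by $t_p=t_{\hat p}$ for $p\le r$ and $t_i=1$ for inner $i$. It fixes every base point.

\smallskip
\emph{Step 1. If $r<k$ and no column is of type (ii) in Lemma \ref{column}, then $\cM$ is a union of fibres of $\Psi$.}

By Lemmas \ref{ideal}(c) and \ref{column}, each column of $E_y$ is either its own complex span or a real hyperplane in it. The parameter $t_p$ rotates column $p$ and does not affect later columns. Choosing $t_r,\dots,t_1$ in turn, we see that $T_rE_y=\cU_0$. Every minor of $X$ is an eigenfunction of $T_r$. Looking at lowest homogeneous parts, a minor which vanishes on $M_y$ therefore vanishes on $\Gamma_y$.

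Let $Y^{\rm gen}$ be the dense open subset of $Y$ where all upper left ranks are maximal. It is $B$--stable, so it meets $y+\Gamma_y$ for all phases and a dense set of $X'$. For such $y\in\cM$ it meets $y+M_y$ in a dense subset. Hence $Y^{\rm gen}\cap\cM$ is dense in $\cM$.

As $Y$ is a union of fibres, Lemma \ref{fibres} shows that the points of $Y^{\rm gen}$ have exactly $r$ arcs. By the same lemma $\ker d\Psi$ is tangent to $\cM$ on a dense set, hence everywhere. The fibres are connected, and the claim follows.

In this case $\Psi(\cM)$ is a submanifold of $\cQ=\tilde\cF$, a space which does not depend on $k$. We may then replace $k$ by $r$, keeping $d=l=r$. So from now on either $r=k$, or we are in the \emph{exceptional case}, where some column $a$ is of type (ii).

\smallskip
\emph{Step 2. Linear equations for $M_y$.}

Call \emph{blocks} the weight spaces in $\cU$, for the torus of Lemma \ref{span} if $r=k$ and for $A_r$ in the exceptional case. They are the coordinate lines, except that in the exceptional case each column of $u'$ is one block $\C^2$. In that case Lemma \ref{ideal}(c) gives $E_p=0$ for $p<a$ and $E_p=\C^2$ for $p>a$. So in both cases $E_y$ meets each block of $\cU_0$ in the whole block or in a real form of it. We call the block \emph{full} or \emph{halved} accordingly.

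The weights of the blocks are $\epsilon_p-\epsilon_j$ with $p<j$, where $\epsilon_{r+1}=0$ in the exceptional case. A decomposition of one into several others comes from a chain $p<p_1<\dots<j$. Lemma \ref{ideal}(c) therefore shows:
\begin{itemize}
\item[($*$)] if the weight of a block of $\cU_0$ is a sum of two or more weights of blocks, all these blocks are full.
\end{itemize}

Take $t\in T_r$ acting on every block by a nonreal scalar. Then $E_y+tE_y=\cU_0$, and $E_y\cap tE_y$ is the sum $\cU_0'$ of the full blocks. So $\cM$ and $t\cM$ are transverse in the manifold $Y\cap\chi^{-1}(Z)$, along $\T^k$ and hence everywhere. Their intersection $\cM'$ is a connected invariant submanifold with the same level and base points. The last assertion of Proposition \ref{schubert} shows that the same $d$ and $l$ serve for it.

We obtain a smooth Schubert variety $\Omega'\subset\Omega$. Its graph $\Gamma_y'$ contains $M'_y$, and both are graphs over $\cU_0'$. Hence $\Gamma_y'=M'_y\subset M_y$.

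Let $\Omega^\circ$ be the part of $\Omega$ in the affine chart at $o$. In this chart $\Omega$ and $\Omega'$ are equivariant polynomial graphs. So $\Omega'$ is cut out in $\Omega^\circ$ by weight vectors with independent differentials. Pull them back to $\Gamma_y$ and group them into maps $\varphi_j$, one for each halved block, with values in $\C$ or $\C^2$. Together with the coordinates of $\cU_0'$ they are weight vectors with independent linear terms, so they form a polynomial coordinate system on $\Gamma_y$.

In these coordinates $M_y$ is an equivariant polynomial graph over its tangent space, and it contains $\cU_0'$. So every nonlinear monomial in its equations involves a halved block. By ($*$) there is no such monomial, and
\begin{equation}\label{linear}
M_y=\{x\in\Gamma_y:\ \varphi_j(x)\in L_j(y)\text{ for all }j\},
\end{equation}
where $L_j(y)$ is a real form of $\C$ or $\C^2$ depending smoothly on $y$.

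\smallskip
\emph{Step 3. The closure $D_j$ of $\{\varphi_j=0\}\subset\Omega^\circ$ is a Schubert variety.}

A point of $Y$ near $y+\Gamma_y$ can be moved within its orbit, smoothly and without changing its flag, into some $y'+\Gamma_{y'}$. Indeed Gauss decomposition gives an element of $B_l^+$ which restores the form (\ref{chart}), and one lifts as in the proof of Proposition \ref{envelope}. So the relation $\varphi_j\in L_j(y')$ holds on a neighbourhood of $y+M_y$ in $\cM$, with $y'$ a smooth function.

At a point of $M_y$ where $\varphi_j=0$, it follows that $d\varphi_j$ maps $T\cM$ into $L_j(y)$, which contains no complex line. The image of $T\cM$ in $T\cF$ contains the complex subspace tangent to the orbit of the unipotent radical of $B_N$. So $d\varphi_j$ kills that subspace. By (\ref{linear}) such points are Zariski dense in $\{\varphi_j=0\}$. This set is also stable under the diagonal torus, and so $D_j$ is $B_N$--stable.

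\smallskip
\emph{Step 4. If $D_j$ is a divisor, $\varphi_j$ can be replaced by a semi-invariant $f_j$.}

The variety $\Omega$ is smooth and is a union of cells of $\cF$. So $\operatorname{Pic}\Omega=H^2(\Omega,\mathbb Z)$, and every line bundle on $\Omega$ is the restriction of a homogeneous one. The section defining $D_j$ is unique up to a scalar, hence a $B_N$--eigenvector. It is a regular function $f_j(S')$ of the matrices representing flags in $\Omega$. Under right multiplication it transforms by a character of the parabolic group with Levi factor $(\C^*)^d\times GL_{r-d}$.

On the affine space $\Gamma_y$ the ratio $f_j/\varphi_j$ has no zeros or poles, so it is constant. Thus (\ref{linear}) holds with $f_j$ and new lines $L_j(y)$.

If $d<r$, let $GL_{r-d}$ act on $f_j$ by $\det^e$. Apply the scaling move with $p=k$ at a point of $M_y$ where $f_j$, $u_{lk}$ and $u'_{k+1,k}$ are nonzero. The top blocks remain lower triangular, so the result again lies in $M_y$. The value of $f_j$ has been multiplied by $t^{-e}$, with $t\in\C^*$ arbitrary, and it remains in the real line $L_j(y)$. Hence $e=0$, and $f_j$ is a function on $\tilde\Omega$.

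\smallskip
\emph{Step 5. The exceptional block.}

Let $\varphi_0$ and $D_0$ belong to column $a$ of $u'$. The line of $u'_{ka}$ is not contained in $D_0$. As in Proposition \ref{envelope}, this coordinate leads an equation of an inclusion valid on $D_0$. So the first $a$ columns of $u'$, or of $u'g^{-1}$, vanish on $D_0$. By weights, column $a$ of that matrix equals $\varphi_0$ on $\Gamma_y$ up to an invertible constant matrix. For $a=r$ the two alternatives coincide.

Suppose $a<r$ and the first alternative holds. Then column $a$ of $u'$ lies in $E_a$ at every point of every $M_y$. By weights, $M_y$ contains the point at which this column is any $v\in E_a$, column $r$ is any $v'\in\C^2$, and all other coordinates vanish. Add small multiples of $e_r$ to the two inner basis vectors. This replaces $X'$ by $X''=X'+v'\eta^*+\eta v'^*$, with $\eta\in\C^2$ small and arbitrary.

In the span of $e_r,\dots,e_{\hat r}$, the orthogonal complement of the new inner plane has signature $(1,1)$ and contains a null vector close to $e_{\hat r}$. Replace $e_{\hat r}$ by a suitable multiple of it. We reach a point of some $y'+M_{y'}$ with inner block $X''$ and the same column $v$. Hence $v^*X''^{-1}v=0$. Differentiating in $\eta$ gives
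\[
\operatorname{Re}\big(v^*X'^{-1}v'\cdot\eta^*X'^{-1}v\big)=0
\]
for all $v'$ and $\eta$. Thus $v=0$, a contradiction.

So the second alternative holds. The matrix $-u'g^{-1}$ represents the natural map $\C^r\to\cK$. Let $\gamma_0$ be its column $a$. Its column $p<a$ vanishes on $D_0$, so by weights it equals $H_p\gamma_0$, where the $2\times2$ matrix $H_p$ depends only on $g$. The subgroup $B_2\subset B_N$ acting on the last two coordinates preserves $\Omega^\circ$ and fixes $g$. Hence $H_p$ commutes with $B_2$ and is a scalar.

On $\Omega^\circ$ the map $\C^a\to\cK$ is therefore $\gamma_0\otimes(H_1,\dots,H_{a-1},1)$. Its generic kernel extends to a bundle of hyperplanes over $\Omega^\circ$, and by $B_N$--equivariance over all of $\Omega$. So the map factors through a line bundle. As in Step 4 this gives a semi-invariant section $\gamma$ of $\cK$ on $\tilde\Omega$, equal to a nonzero constant times $\gamma_0$ on each $\Gamma_y$.

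On $y+\Gamma_y$ the plane $\cK$ is the inner plane with the form $X'^{-1}$, and its volume element depends only on $y$. The condition on $\varphi_0$ in (\ref{linear}) says that $\gamma$ lies in a scalar multiple of $E_a$. By Lemma \ref{column}(ii), it reads $\gamma\in R_X(\psi(y))$ for a smooth function $\psi$.

\smallskip
\emph{Step 6. Conclusion.}

Where $f_j\ne0$, the line $\R f_j$ is constant on orbits. So is the number $\psi$ with $\gamma\in R_X(\psi)$, where $\gamma\neq0$. By contraction and continuity, on $\cM\cap(z+V)$ these take the values $L_j(z)$ and $\psi(z)$. Apply Lemma \ref{move} at a generic point of $\cM\cap(z+V)$. It shows that $L_j$ and $\psi$ are constant along $C_p$ whenever $p$ is not a cut. They are therefore smooth functions of $\chi(z)\in Z$.

The differentials of the $f_j$ and of $\gamma$ are independent over $o$, so these data define a member of Family I, or of Family II in the exceptional case. By (\ref{linear}) it has the same intersection with $\cS$ as $\cM$. Every orbit meets $\cS$, so the two are equal.
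\end{proof}

\noindent\emph{\underline{Remarks}}
\begin{enumerate}
\item A listed submanifold is $T$--invariant exactly when it is in Family I with $s=0$ and $Z=\T^\kappa$, since invariance forces $E_y$ to be complex. The $T$--invariant ones thus form a finite list, given by (\ref{dl}) and the smooth Schubert varieties. By \cite{LSa} the latter correspond to the maximal coset representatives avoiding the patterns $3412$ and $4231$.

\item The fibration $\Phi$ describes the Poisson geometry of these submanifolds. The group $U(l-d)\times U(N)$ acts transitively on $\cX_d\cap\cX_l\cap Gr_c$, and $\Phi$ is induced by its projection to $U(N)$. So $\Phi$ is a Poisson fibration over the quotient $V_r^N\C/U(r-d)$ of a standard Stiefel manifold. Its fibre is $Gr_{k-l}^{n-2l}\C$ if $d=l$, and $V_{k-d}^{l-d}\C$ otherwise. The members of Family I are unions of fibres. Those of Family II are not, because the form on $\cK$ varies along the fibres.

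\item By Proposition \ref{inside}, the maximal proper connected Poisson submanifolds are among those of \cite{CS}. They are $X_{1,k}$, $X_{n-1,k}$ and the $X_{l,k}$ with $k<l<n-k$.

\item The case $d=l=k$ of Family I lists all closed connected Poisson submanifolds of the standard Stiefel manifold $X_{k,k}\simeq V_k^{n-k}\C$. For $n=2k$ these are the closed connected Poisson submanifolds of the standard Poisson--Lie group $U(k)$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BB} A. Bia\l ynicki-Birula, Some theorems on actions of algebraic groups, \emph{Ann. of Math.} 98 (1973), 480--497.

\bibitem{CP} A. Caine and D. Pickrell, Homogeneous Poisson structures on symmetric spaces, arXiv:0710.4484.

\bibitem{CS} N. Ciccoli and A. J.-L. Sheu, Covariant Poisson structures on complex Grassmannians, arXiv:math/0503218.

\bibitem{DM} K. De Commer and S. T. Moore, Representation theory of the reflection equation algebra II: Theory of shapes, \emph{J. Algebra} (2025).

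\bibitem{FL} P. Foth and J.-H. Lu, A Poisson structure on compact symmetric spaces, arXiv:math/0208051.

\bibitem{Fu} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{GR} V. Gasharov and V. Reiner, Cohomology of smooth Schubert varieties in partial flag manifolds, \emph{J. London Math. Soc.} 66 (2002), 550--562.

\bibitem{GY} Q. R. Gashi and M. Yakimov, Powers of projective lines inside full flag varieties, arXiv:2611.19443.

\bibitem{KRR} S. Khoroshkin, A. Radul and V. Rubtsov, A family of Poisson structures on Hermitian symmetric spaces, \emph{Comm. Math. Phys.} 152 (1993), 299--315.

\bibitem{LSa} V. Lakshmibai and B. Sandhya, Criterion for smoothness of Schubert varieties in $SL(n)/B$, \emph{Proc. Indian Acad. Sci.} 100 (1990), 45--52.

\bibitem{LSe} V. Lakshmibai and C. S. Seshadri, Singular locus of a Schubert variety, \emph{Bull. Amer. Math. Soc.} 11 (1984), 363--366.

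\bibitem{Sh} A. J.-L. Sheu, Covariant Poisson structures on complex projective spaces, \emph{Comm. Anal. Geom.} 10 (2002), 61--78.

\bibitem{Wo} J. A. Wolf, The action of a real semisimple group on a complex flag manifold I, \emph{Bull. Amer. Math. Soc.} 75 (1969), 1121--1237.

\end{thebibliography}

\end{document}
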